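\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\FO}{\mathsf{FO}}
\newcommand{\MSO}{\mathsf{MSO}}
\newcommand{\BPFO}{\mathsf{BPFO}}
\newcommand{\RFO}{\mathsf{RFO}}
\newcommand{\AC}{\mathsf{AC}^0}
\newcommand{\Cinf}{\mathsf{C}^\omega_{\infty\omega}}
\newcommand{\Cpl}{\mathsf{C}^{\mathrm{polylog}}}
\newcommand{\CQ}{\mathcal Q}
\newcommand{\CK}{\mathcal K}
\newcommand{\Sym}{\mathrm{Sym}_n}
\newcommand{\one}{\mathbf 1}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\tr}{tr}

\title{Derandomisation by Counting:\\
Constant-Depth Circuits Have Polylogarithmic Counting Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
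\maketitle

\begin{abstract}
Eickmeyer and Grohe showed that $\BPFO$, first-order logic with random
relations and bounded error, is not contained in counting logic with any
fixed number of variables. We prove that polylogarithmically many variables,
and even polylogarithmic quantifier rank, always suffice.

This follows from a theorem about arbitrary circuits. If two $n$-element
structures satisfy the same counting sentences with $c\log^{d+1}S$ variables,
for a suitable constant $c$, then no circuit of depth $d$ and size $S\ge n$
distinguishes their randomly labelled copies with constant advantage. No
symmetry or uniformity is assumed, and the exponent $d+1$ cannot be lowered
below $d-2$. In particular, every graph property in $\AC$ is invariant under
the Weisfeiler--Leman equivalence of polylogarithmic dimension. We also show
that every such property is computed by symmetric threshold circuits of
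quasipolynomial size.

Finally, we show that $\BPFO$ defines a non-regular language on word models
with order, which answers a question of Eickmeyer and Grohe.
\end{abstract}

\section{Introduction}

An algorithm receives a graph together with a labelling of its vertices, and it
may use the labels even if its answer does not depend on them. A logical formula
sees only the graph. Much of descriptive complexity theory is concerned with
this difference. It is the obstacle to finding a logic for polynomial time. It
is also the reason why the strong lower bounds proved by pebble games apply to
\emph{symmetric} circuits \cite{AD} and do not, as a rule, apply to ordinary ones.

Randomness is another way of breaking symmetry. Eickmeyer and Grohe \cite{EG}
introduced the logic $\BPFO$, whose sentences may refer to random relations,
and asked within which classical logics it can be derandomised. They proved
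that it is not contained in $\Cinf$, infinitary logic with counting and finitely
many variables. On arbitrary structures their upper bound is the fragment
$\Sigma^1_2$ of second-order logic. They pointed to the difficulty of playing
Ehrenfeucht--Fra\"iss\'e games on partly random structures as an obstacle to
further progress. Since $\BPFO$ is contained in non-uniform $\AC$ \cite{AB},
their example also shows that circuits of constant depth already profit from
the labelling.

In this paper we determine how much they can profit. Our main result,
Theorem~\ref{thm:main}, says that a circuit of depth $d$ and size $S\ge n$ has
nearly the same acceptance probability on random copies of two $n$-element
structures, provided that the structures agree on all counting sentences with
$c\log^{d+1}S$ variables. For graphs, this is a hypothesis about the
Weisfeiler--Leman algorithm. It is enough to consider sentences of
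polylogarithmic quantifier rank, or homomorphism counts from structures of
polylogarithmic pathwidth.

We draw three conclusions. First, $\BPFO$ can be derandomised, on all finite
structures, within counting logic of polylogarithmic quantifier rank. One can
therefore prove that a query is not definable in $\BPFO$ by playing the usual
bijective game on the structures themselves, with no random relations present.
The same holds for order-invariant first-order logic, even with arbitrary
numerical predicates. Second, lower bounds from pebble games are lower bounds
for unrestricted circuits of constant depth: a query that needs
$n^{\Omega(1)}$ variables in counting logic needs such circuits of size
$2^{n^{\Omega(1)}}$. Third, every isomorphism-invariant function in $\AC$ has
symmetric threshold circuits of quasipolynomial size. Thus for $\AC$, semantic
invariance can be turned into syntactic symmetry, at the price of threshold
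gates, greater depth and quasipolynomial size.

These bounds have the right form. We show that no fixed power of $\log n$
variables is sufficient for all of $\BPFO$, and that the exponent $d+1$ is
optimal up to an additive $3$. The main theorem fails if a single parity gate is
allowed. It is vacuous on ordered structures, and we complement it there by
showing that $\BPFO$ cannot be derandomised on word models with order. This
answers the question that closes \cite{EG}.

The proof of the main theorem is algebraic. For a fixed structure, each gate is
a function of the labelling. We show that it is close to a linear combination
of functions that each inspect only polylogarithmically many labels. We then
replace the input bits by operators on the space of these combinations and
evaluate the circuit on the operators, using a high power of an average for
each conjunction. The operators need not commute, but the result still
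approximates the acceptance probability. They are represented by matrices
indexed by short tuples, and counting logic can multiply such matrices.

\subsection*{Related work}

Eickmeyer \cite{Eick} proved that $\BPFO$ collapses to $\FO$ on unary
vocabularies and on equivalence relations. Nisan's generator \cite{Nisan}
derandomises $\BPFO$ in quasipolynomial time, and in \cite{EG} it is used to
derandomise $\BPFO$ within monadic second-order logic $\MSO$ on structures with
built-in addition. Both simulations need an order.

For a single unary relation, the isomorphism-invariant functions in $\AC$ were
studied in \cite{DGS,FKPS}. For general vocabularies, the closest earlier result
we know is due to Anderson, van Melkebeek, Schweikardt and Segoufin
\cite{AMSS}. Building on \cite{GS}, they proved that queries in $\AC$ are
Gaifman local with polylogarithmic radius. Locality gives no information on
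structures of small diameter, whereas our theorem applies to them as well. The
two results are incomparable, because formulas of logarithmic quantifier rank
need not be local. Symmetric circuits are studied in \cite{DGS,AD,HR}, among
other places; there the symmetry of the circuit is a hypothesis.

Our analytic input is the theorem of Linial, Mansour and Nisan \cite{LMN}, in
the sharp form due to Tal \cite{Tal}. Braverman \cite{Brav} used the former to
show that polylogarithmic independence fools $\AC$. Two arbitrary distributions
with the same small marginals can, however, be distinguished in $\AC$
\cite{BIVW}; see \cite{BDFIKS} for restricted sources. Our hypothesis is stronger
than equality of marginals, since it includes large patterns of small width.

We also use several familiar devices. The notion of degree on the symmetric
group is that of \cite{EFP,DFLLV}. Compressing multiplication operators to a
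space of polynomials is classical in the theory of Gaussian quadrature. The
connections between counting logic, homomorphism counts and matrix products are
developed in \cite{Dvorak,DGR,LPS,GRS}.

\section{Preliminaries}

\subsection{Structures and queries}

Vocabularies are finite and relational, and structures are finite. The universe
of $A$ is $V(A)$. A \emph{query} is an isomorphism-closed class of
$\tau$-structures. Queries with free variables can be treated by marking the
arguments with new unary relations. We write $[n]=\{1,\dots,n\}$, and logarithms
are to base $2$.

A \emph{labelling} of an $n$-element structure $A$ is a bijection
$\pi:V(A)\to[n]$. It carries $A$ to a \emph{copy} $\pi A$ with universe $[n]$.
The \emph{equality type} of a tuple records which of its entries are equal.

We write $\hom(F,A)$ for the number of homomorphisms from $F$ to $A$. A structure
has \emph{pathwidth less than $s$} if there is a sequence of sets of at most $s$
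elements, called bags, such that every element occurs in a nonempty interval of
bags and every tuple of every relation lies within some bag.

\subsection{Logics}

For a first-order sentence $\varphi$ of vocabulary $\tau\cup\rho$, with $\rho$
disjoint from $\tau$, let $p_\varphi(A)$ be the probability that $\varphi$ holds
when the $\tau$-structure $A$ is expanded by uniformly random relations for the
symbols in $\rho$. Following \cite{EG}, a query $\CQ$ is definable in $\BPFO$ if
for some such $\varphi$ we have $p_\varphi(A)>2/3$ for all $A\in\CQ$ and
$p_\varphi(A)\le1/3$ for all $A\notin\CQ$. Replacing $1/3$ by $0$ gives the
logic $\RFO$.

\emph{Counting formulas} are first-order formulas that may use the quantifiers
$\exists^{\ge j}$, for all $j$. We write $(A,\vec a)\equiv^s_q(B,\vec b)$ if the
two tuples satisfy the same counting formulas with at most $s$ variables and
quantifier rank at most $q$. If this holds for all $q$, we omit $q$. The relation
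$\equiv^s$ is characterised by Hella's bijective game with $s$ pebble pairs
\cite{Hella}, and on graphs by the $(s-1)$-dimensional Weisfeiler--Leman
algorithm \cite{CFI}. We need the following standard fact.

\begin{lem}\label{lem:bij}
If $(A,\vec a)\equiv^s_{q+\ell}(B,\vec b)$ and $|\vec a|+\ell\le s$, then there
is a bijection $\beta:V(A)^\ell\to V(B)^\ell$ such that
$(A,\vec a\,\vec c)\equiv^s_q(B,\vec b\,\beta(\vec c))$ for all $\vec c$.
\end{lem}

\begin{proof}
On the two given structures, each $\equiv^s_q$-class of one-element extensions is
defined by a single formula of rank at most $q$. One more quantifier counts its
solutions. This proves the case $\ell=1$, and the rest follows by iteration.
\end{proof}

The \emph{counting width} of $\CQ$ at size $n$ (cf.\ \cite{DW}) is the least $s$
such that no $n$-element structures $A\in\CQ$ and $B\notin\CQ$ satisfy
$A\equiv^sB$. We say that $\CQ$ is definable in $\Cpl$ if there is a constant $c$
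such that, for each $n\ge2$, some counting sentence of quantifier rank at most
$c\log^cn$ defines $\CQ$ on $n$-element structures. There are only finitely many
such structures up to isomorphism. So it is equivalent to require that $\CQ$
does not separate two of them that agree on all counting sentences of this rank.

\subsection{Circuits}

Circuits have AND and OR gates of unbounded positive fan-in, without repeated
wires, and their leaves are literals or constants. The \emph{size} is the number
of nodes. The \emph{height} of a node is the length of a longest path from a leaf
to it, and the \emph{depth} is the largest height.

A \emph{$(\tau,n)$-circuit} reads a $\tau$-structure with universe $[n]$. It has
a variable $y_e$ for each pair $e=(R,\vec u)$, where $R\in\tau$ and $\vec u$ is a
tuple over $[n]$ of the appropriate length. A query is in $\AC$ if it is decided
by a family of such circuits of constant depth and polynomial size, with no
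uniformity requirement. For any $(\tau,n)$-circuit $C$ and any $n$-element
$\tau$-structure $A$ we let
\[
p_C(A):=\Pr_\pi\bigl(C\text{ accepts }\pi A\bigr),
\]
where $\pi$ is a uniformly random labelling.

For $f:\{0,1\}^m\to\mathbb R$ and $J\subseteq[m]$, let
$\hat f(J):=\E_x\,f(x)(-1)^{\sum_{j\in J}x_j}$.

\begin{thm}[Tal \cite{Tal}]\label{thm:tal}
For every $d\ge2$ there is a constant $c_d$ such that, if
$f:\{0,1\}^m\to\{0,1\}$ is computed by a circuit of depth at most $d$ and size at
most $S$, where $S\ge2$, then for all $t\ge0$
\[
\sum_{|J|\ge t}\hat f(J)^2\le2\cdot2^{-t/(c_d\log^{d-1}S)}.
\]
\end{thm}

\subsection{The symmetric group}

The irreducible real representations of the symmetric group $\Sym$ on $[n]$ are
indexed by the partitions $\lambda=(\lambda_1\ge\lambda_2\ge\cdots)$ of $n$. For
an element $P$ of the group algebra, $\tr_\lambda(P)$ denotes its trace in the
representation $\lambda$, divided by the dimension. We use three classical facts
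(see \cite{Sagan,DS}).
\begin{enumerate}
\item[(R1)] A central element $P$ of the group algebra acts on the representation
$\lambda$ as the scalar $\tr_\lambda(P)$.
\item[(R2)] If $k<n$ and $\lambda_1\ge n-k$, then the representation $\lambda$ has
a nonzero vector fixed by the pointwise stabiliser of $[k]$. This follows from
the branching rule.
\item[(R3)] For a transposition $t$, Frobenius' formula gives
\[
\tr_\lambda(t)=
\frac{\sum_i\binom{\lambda_i}2-\sum_j\binom{\lambda'_j}2}{\binom n2}
\le\frac{\lambda_1-1}{n-1},
\]
where $\lambda'$ is the conjugate partition.
\end{enumerate}

\section{Constant-depth circuits respect counting equivalence}\label{sec:main}

This section is devoted to our main theorem.

\begin{thm}\label{thm:main}
For every vocabulary $\tau$ and every $d\ge1$ there is a constant $c$ with the
following property. Let $C$ be a $(\tau,n)$-circuit of depth at most $d$ and size
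at most $S$, where $S\ge\max\{n,2\}$. Let $0<\epsilon\le1/2$, and put
\[
s:=\bigl\lceil c\,(\log S)^d\log(S/\epsilon)\bigr\rceil,\qquad
q:=\bigl\lceil c\,s\log(S/\epsilon)\bigr\rceil .
\]
Let $A$ and $B$ be $n$-element $\tau$-structures such that
\begin{enumerate}
\item[(a)] $A\equiv^s_qB$, or
\item[(b)] $\hom(F,A)=\hom(F,B)$ for all $F$ of pathwidth less than $s$.
\end{enumerate}
Then $|p_C(A)-p_C(B)|\le\epsilon$.
\end{thm}

We fix $\tau,d,C,S$ and $\epsilon$, and let $\alpha$ be the largest arity in
$\tau$. All constants in this section depend only on $\tau$ and $d$. We may assume
that $A$ and $B$ have the same universe $V$, which we keep distinct from the set
$[n]$ of labels.

Let $\Omega$ be the set of labellings $V\to[n]$. Let $L^2(\Omega)$ be the space of
real functions on $\Omega$ with the inner product
$\langle f,g\rangle=\E_\pi f(\pi)g(\pi)$. For $\vec a\in V^k$ and
$\vec\imath\in[n]^k$, let $\chi_{\vec a,\vec\imath}\in L^2(\Omega)$ be the
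indicator of the event $\pi(\vec a)=\vec\imath$. We denote the span of these
functions by $W_k$ and the orthogonal projection onto $W_k$ by $\Pi_k$. The
constant function $\one$ lies in $W_k$, because
\begin{equation}\label{eq:one}
\sum_{\vec a,\vec\imath}\chi_{\vec a,\vec\imath}=n^k\cdot\one .
\end{equation}

\subsection{Circuits have low degree on random copies}

We first transfer Theorem~\ref{thm:tal} from the Boolean cube to $\Omega$.

\begin{lem}\label{lem:lmn}
There is a constant $c_1$ such that the following holds. Let $A$ be a
$\tau$-structure with universe $V$, let $D$ be a $(\tau,n)$-circuit of depth at
most $d$ and size at most $2S+1$, and let $f(\pi):=D(\pi A)$. Then for all $k\ge4$
\[
\|f-\Pi_kf\|^2\le56\cdot2^{-k/(c_1\log^dS)} .
\]
\end{lem}

\begin{proof}
If $k\ge n$, then $W_k=L^2(\Omega)$. So assume that $4\le k<n$.

The group $\Sym$ acts orthogonally on $L^2(\Omega)$ by
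$(\sigma g)(\pi)=g(\sigma^{-1}\pi)$. Let $f=\sum_\lambda f_\lambda$ be the
orthogonal decomposition of $f$ into isotypic components. The space $W_k$ is
invariant. It contains every function fixed by the pointwise stabiliser of $[k]$,
since such a function depends only on $\pi^{-1}(1),\dots,\pi^{-1}(k)$. By (R2),
$W_k$ has nonzero intersection with every irreducible subspace of a type $\lambda$
with $\lambda_1\ge n-k$, and hence contains it. Therefore
\begin{equation}\label{eq:tail}
\|f-\Pi_kf\|^2\le\sum_{\lambda_1<n-k}\|f_\lambda\|^2 .
\end{equation}

\emph{Restricting to cubes.}
Let $m:=\lfloor n/2\rfloor$ and choose disjoint transpositions $t_1,\dots,t_m$.
For $x\in\{0,1\}^m$ put $t^x:=\prod_jt_j^{x_j}$, and for $\pi\in\Omega$ put
$f_\pi(x):=f(t^x\pi)$. The input bit $(R,\vec u)$ of the copy $t^x\pi A$ says
whether $\pi^{-1}(t^x\vec u)\in R(A)$. For fixed $\pi$ it depends on at most
$\alpha$ of the $x_j$, so it has a DNF and a CNF of constant size, and so does its
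negation. We substitute DNFs for the literals that feed OR gates of $D$ and CNFs
for those that feed AND gates, and merge adjacent gates of the same kind. This
gives a circuit for $f_\pi$ of depth at most $d+1$ and size $O(S)$. By
Theorem~\ref{thm:tal}, for a suitable $c_1$,
\begin{equation}\label{eq:cube}
\sum_{|J|\ge k/8}\hat f_\pi(J)^2\le\delta:=2\cdot2^{-k/(c_1\log^dS)} .
\end{equation}

For a transposition $t$, the element $P_t:=(1-t)/2$ acts as an orthogonal
projection. For $J\subseteq[m]$ let
\[
P_J:=\prod_{j\in J}P_{t_j}\prod_{j\notin J}(1-P_{t_j})
=2^{-m}\sum_x(-1)^{\sum_{j\in J}x_j}\,t^x .
\]
The $P_J$ are mutually orthogonal projections with sum $1$, and
$(P_Jf)(\pi)=\hat f_\pi(J)$. Thus $P:=\sum_{|J|\ge k/8}P_J$ satisfies
$\langle f,Pf\rangle\le\delta$, by \eqref{eq:cube}. Every conjugate
$\sigma P\sigma^{-1}$ arises from another choice of disjoint transpositions and
satisfies the same bound. The average of the conjugates is central, so (R1) gives
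\begin{equation}\label{eq:avg}
\sum_\lambda\tr_\lambda(P)\,\|f_\lambda\|^2\le\delta .
\end{equation}
All terms here are nonnegative. By \eqref{eq:tail} and \eqref{eq:avg}, it remains
to show that $\tr_\lambda(P)\ge1/28$ whenever $\lambda_1<n-k$.

\emph{Estimating the trace.}
Fix such a $\lambda$. The numbers $\tr_\lambda(P_J)$ form a probability
distribution on the sets $J$, and $\tr_\lambda(P)$ is the probability that
$|J|\ge k/8$. Let $a:=\tr_\lambda(P_t)$ for a transposition $t$, and let
$b:=\tr_\lambda(P_tP_{t'})$ for disjoint transpositions $t,t'$. By conjugacy,
neither number depends on the choices. By (R3),
\[
\mu:=\E|J|=ma\ge\frac{n-1}2\cdot\frac{n-\lambda_1}{2(n-1)}>\frac k4\ge1 .
\]
The average of $P_{t'}$ over all transpositions $t'$ is central, so it acts as the
scalar $a$. Hence for fixed $t$ the average of $\tr_\lambda(P_tP_{t'})$ is $a^2$.
Each of these traces is nonnegative, being the trace of a product of two
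positive semidefinite operators. Since $n\ge4$, at least one sixth of all
transpositions are disjoint from $t$. Thus $b\le6a^2$, and
\[
\E|J|^2=ma+m(m-1)b\le\mu+6\mu^2\le7\mu^2 .
\]
The Paley--Zygmund inequality now gives
$\Pr(|J|\ge\mu/2)\ge\mu^2/(4\,\E|J|^2)\ge1/28$. As $\mu/2\ge k/8$, the lemma follows.
\end{proof}

The lemma by itself does not compare two structures, since the coefficients of
$\Pi_kf$ might depend on $A$ in a complicated way. Our next step is to compute
an approximation to $\Pi_kf$ without leaving $W_k$.

\subsection{Evaluating a circuit on operators}\label{sec:op}

Fix a structure $A$ with universe $V$ and integers $k\ge4$ and $T\ge2$, and write
$\Pi:=\Pi_k$. For a node $v$ of $C$, let $g_v(\pi)\in\{0,1\}$ be its value on input
$\pi A$. We define a linear operator $X_v$ on $W_k$. If $v$ is a leaf, then
\[
X_vw:=\Pi(g_v\cdot w)\qquad(w\in W_k).
\]
If $v$ is a gate with children $u_1,\dots,u_r$, then
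\begin{equation}\label{eq:rec}
X_v:=
\begin{cases}
\Bigl(\frac1r\sum_{i=1}^rX_{u_i}\Bigr)^T&\text{if $v$ is an AND gate,}\\[2mm]
I-\Bigl(\frac1r\sum_{i=1}^r(I-X_{u_i})\Bigr)^T&\text{if $v$ is an OR gate.}
\end{cases}
\end{equation}
Here the exponent denotes the $T$th power. The operators at the leaves are
self-adjoint with spectrum in $[0,1]$. Averages, powers and the map
$X\mapsto I-X$ preserve this property, so all the $X_v$ have it. Let $X_C$ be the
operator at the output, and put
\[
\tilde p_C(A):=\langle\one,X_C\one\rangle .
\]

Let $\CK$ be the set of all products of functions $g_v$ and $1-g_v$, for nodes $v$
of height less than $d$. It includes the empty product $\one$.

\begin{lem}\label{lem:op}
If $\|\psi-\Pi\psi\|\le\eta$ for all $\psi\in\CK$, then
\[
|p_C(A)-\tilde p_C(A)|\le T^d\bigl(\eta+e^{-T/S}\bigr).
\]
\end{lem}

\begin{proof}
Let $\gamma:=e^{-T/S}$, $\eta_0:=\eta$ and $\eta_{h+1}:=T\eta_h+\gamma$. This
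sequence is increasing, and $\eta_h\le T^h(\eta+\gamma)-\gamma$. We show by
induction on $h\le d$ that every node $v$ of height at most $h$ satisfies
\begin{equation}\label{eq:ind}
\|X_v\Pi\psi-\Pi(g_v\psi)\|\le\eta_h\qquad\text{for all }\psi\in\CK .
\end{equation}
Note that the left-hand side does not change if $X_v$ and $g_v$ are replaced by
$I-X_v$ and $1-g_v$.

If $v$ is a leaf, the vector in \eqref{eq:ind} is $\Pi\bigl(g_v\cdot(\Pi\psi-\psi)\bigr)$,
which has norm at most $\eta$.

Now let $v$ be an AND gate of height $h+1\le d$ with children $u_1,\dots,u_r$. Put
\[
Y:=\frac1r\sum_iX_{u_i},\qquad z:=\frac1r\sum_ig_{u_i}.
\]
Let $\psi\in\CK$. For each $t\ge0$, expanding the power shows that $z^t\psi$ is a
convex combination of members of $\CK$. Averaging the induction hypothesis over
these members and over the children gives
\[
\|Y\Pi(z^t\psi)-\Pi(z^{t+1}\psi)\|\le\eta_h .
\]
We have $\|Y\|\le1$ and
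\[
Y^T\Pi\psi-\Pi(z^T\psi)=
\sum_{t=0}^{T-1}Y^{T-1-t}\bigl(Y\Pi(z^t\psi)-\Pi(z^{t+1}\psi)\bigr),
\]
so the left-hand side has norm at most $T\eta_h$. Where $g_v=1$ we have $z=1$, and
elsewhere $0\le z\le1-1/S$. Thus $|z^T-g_v|\le\gamma$ everywhere, and
$\|\Pi(z^T\psi)-\Pi(g_v\psi)\|\le\gamma$. This proves \eqref{eq:ind} for $v$. For an
OR gate, apply the same argument to $I-X_{u_i}$ and $1-g_{u_i}$.

Finally, take the output node $v$ and $\psi=\one$ in \eqref{eq:ind}. The lemma
follows because $\Pi\one=\one$ and
$\langle\one,\Pi g_v\rangle=\langle\one,g_v\rangle=p_C(A)$.
\end{proof}

We can now choose the parameters. Let $T$ be the least power of two with
$T\ge c_2S^2/\epsilon$, for a large constant $c_2$. Then $\theta:=T/S$ satisfies
$\theta\ge c_2S/\epsilon$ and $T\le\theta^2$, so
\[
T^de^{-T/S}\le\theta^{2d}e^{-\theta}\le1/\theta\le\epsilon/4 .
\]
Each $\psi\in\CK$ is computed on the copies of $A$ by a circuit of depth at most $d$
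and size at most $2S+1$: take the nodes of $C$ of height less than $d$, their
De Morgan duals, and one more AND gate. By Lemma~\ref{lem:lmn}, there is therefore a
\begin{equation}\label{eq:k}
k=O\bigl((\log S)^d\log(S/\epsilon)\bigr),
\end{equation}
independent of $A$, for which the hypothesis of Lemma~\ref{lem:op} holds with
$\eta=\epsilon/(4T^d)$. With these values of $k$ and $T$,
\begin{equation}\label{eq:approx}
|p_C(A)-\tilde p_C(A)|\le\epsilon/2\qquad\text{for every $\tau$-structure $A$ with universe }V.
\end{equation}

\subsection{Counting determines the result}\label{sec:mat}

It remains to show that each of the hypotheses (a) and (b) implies
$\tilde p_C(A)=\tilde p_C(B)$. To this end we represent the operators by matrices,
using the whole spanning family of $W_k$ so that no basis has to be chosen.

Let $\Xi:=V^k\times[n]^k$. Let $U:\mathbb R^\Xi\to L^2(\Omega)$ map the unit vector
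with index $(\vec a,\vec\imath)$ to $\chi_{\vec a,\vec\imath}$. Let $G:=U^*U$ be
the Gram matrix and $G^+$ its Moore--Penrose inverse, so that $\Pi=UG^+U^*$. These
matrices do not depend on $A$. The permutations of $V$ act on $\Xi$ through the
first component. They commute with $G$, and hence with $G^+$. It follows that the
entries of $G$ and $G^+$ at position $((\vec a,\vec\imath),(\vec b,\vec\jmath))$
depend only on $\vec\imath$, $\vec\jmath$ and the equality type of $\vec a\,\vec b$.

For $e=(R,\vec u)$, let $g_e(\pi)$ be the value of $y_e$ in $\pi A$, and let
$H_e:=U^*g_eU$, where $g_e$ acts by multiplication. Its entries are
\begin{equation}\label{eq:H}
H_e\bigl((\vec a,\vec\imath),(\vec b,\vec\jmath)\bigr)=
\sum_{\vec c\in R(A)}\Pr_\pi\bigl(\pi(\vec a\,\vec b\,\vec c)=\vec\imath\,\vec\jmath\,\vec u\bigr).
\end{equation}
Each summand depends only on the labels $\vec\imath,\vec\jmath,\vec u$ and the
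equality type of $\vec a\,\vec b\,\vec c$.

For a leaf $v$ labelled $0$, $1$, $y_e$ or $\neg y_e$, let $Z_v$ be the matrix $0$,
$I$, $G^+H_e$ or $I-G^+H_e$, respectively. For gates, define $Z_v$ by the recursion
\eqref{eq:rec}, and let $Z_C$ be the matrix at the output. Since
$\Pi g_eU=UG^+H_e$, we have $X_vU=UZ_v$ at the leaves, and by induction at all
nodes. Together with \eqref{eq:one}, this gives
\begin{equation}\label{eq:sum}
\tilde p_C(A)=n^{-2k}\cdot(\text{the sum of all entries of }GZ_C).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:k} and $\log T=O(\log(S/\epsilon))$, we can choose $c$ so that
\[
s\ge3k+\alpha\qquad\text{and}\qquad q\ge\alpha+4k+dk\log T .
\]
By \eqref{eq:approx}, it suffices to prove that $\tilde p_C(A)=\tilde p_C(B)$.

Assume (a). Each matrix $Z$ in our construction has a version $Z^A$ for $A$ and a
version $Z^B$ for $B$. Call $Z$ \emph{$r$-determined} if, for all
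$\vec\imath,\vec\jmath$,
\[
(A,\vec a\,\vec b)\equiv^s_r(B,\vec a'\,\vec b')\quad\text{implies}\quad
Z^A\bigl((\vec a,\vec\imath),(\vec b,\vec\jmath)\bigr)=
Z^B\bigl((\vec a',\vec\imath),(\vec b',\vec\jmath)\bigr).
\]
The matrices $I$, $G$ and $G^+$ are $0$-determined. By \eqref{eq:H} and
Lemma~\ref{lem:bij}, each $H_e$ is $\alpha$-determined. A fixed linear combination
of $r$-determined matrices is $r$-determined.

The product of two $r$-determined matrices is $(r+k)$-determined. Indeed, suppose
that $(A,\vec a\,\vec b)\equiv^s_{r+k}(B,\vec a'\,\vec b')$. Lemma~\ref{lem:bij}
gives a bijection $\beta$ of $V^k$ such that
$(A,\vec a\,\vec b\,\vec c)\equiv^s_r(B,\vec a'\,\vec b'\,\beta(\vec c))$ for all
$\vec c$. The equivalence passes to subtuples. So in the sums that define the two
entries of the product, the term with middle index $(\vec c,\vec h)$ for $A$ equals
the term with middle index $(\beta(\vec c),\vec h)$ for $B$.

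A $T$th power is obtained by $\log T$ squarings. Hence $Z_C$ is
$(\alpha+k+dk\log T)$-determined, and $GZ_C$ is $(\alpha+2k+dk\log T)$-determined.
One more application of Lemma~\ref{lem:bij}, with $\ell=2k$, shows that the sum in
\eqref{eq:sum} is the same for $A$ and $B$.

Now assume (b). Expanding \eqref{eq:rec} expresses $GZ_C$ as a linear combination,
with coefficients independent of $A$, of products
\[
G\,G^+H_{e_1}\,G^+H_{e_2}\cdots G^+H_{e_L}.
\]
Write out the sum of the entries of such a product, using \eqref{eq:H}, and fix all
tuples of labels. What remains is a sum over $\vec a_0,\dots,\vec a_{2L+1}\in V^k$
and tuples $\vec c_1,\dots,\vec c_L$ over $V$ of a product of $2L+1$ factors. The
$j$th factor involves only $\vec a_{j-1}$, $\vec a_j$ and at most one $\vec c_i$,
which occurs in no other factor. It is a function of the equality type of these
variables, multiplied by the indicator of an atom $R\vec c_i$ if $\vec c_i$ is
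present.

Every function of an equality type is a polynomial in the indicators of
equalities between the variables. So our sum is a linear combination, again with
coefficients independent of $A$, of numbers of solutions in $A$ of conjunctions of
equalities and relational atoms. Take the variables of the $j$th factor as the
$j$th bag. Each bag has at most $2k+\alpha$ variables, each variable occurs in an
interval of bags, and each conjunct lies within a bag. These properties are
preserved when we identify two variables that are required to be equal, because
they share a bag. After all identifications, the number of solutions is
$\hom(F,A)$ for a structure $F$ of pathwidth less than $s$. Thus $\tilde p_C$ is a
fixed linear combination of the homomorphism counts in (b).
\end{proof}

\section{$\BPFO$ and $\AC$ are contained in $\Cpl$}

\subsection{Derandomisation}

Our derandomisation theorem applies to all sentences with random relations,
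whether or not they have a probability gap.

\begin{thm}\label{thm:bpfo}
For every first-order sentence $\varphi$ of vocabulary $\tau\cup\rho$ there is a
constant $c$ such that the following holds for all $n\ge2$. If two $n$-element
$\tau$-structures $A$ and $B$ satisfy the same counting sentences of quantifier
rank at most $c\log^cn$, then
\[
|p_\varphi(A)-p_\varphi(B)|\le1/n .
\]
In particular, every query definable in $\BPFO$ is definable in $\Cpl$.
\end{thm}

\begin{proof}
Write $\varphi$ in prenex form, with $d-2$ quantifiers and a matrix in disjunctive
normal form. Let $Y$ be a $\rho$-structure with universe $[n]$. Replace the
quantifiers by gates, and the equalities and $\rho$-atoms by their truth values in
$Y$. The result is a $(\tau,n)$-circuit $C_Y$ of depth at most $d$ and size
$n^{O(1)}$. If $Y$ is uniformly random, then so is its preimage under any
labelling. Hence $p_\varphi(A)=\E_Y\,p_{C_Y}(A)$, and likewise for $B$. Now apply
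Theorem~\ref{thm:main}(a) to each $C_Y$, with $\epsilon=1/n$.

If $\varphi$ defines a query in $\BPFO$, then the probabilities of a member and a
non-member differ by more than $1/3$. This proves the last statement for $n\ge3$,
and $n=2$ is covered by increasing $c$.
\end{proof}

If a circuit $C$ decides a query, then $p_C$ takes only the values $0$ and $1$. So
Theorem~\ref{thm:main} with $\epsilon=1/2$ has the following consequence.

\begin{cor}\label{cor:width}
If a query is decided on $n$-element structures by a circuit of depth $d$ and size
at most $S$, where $S\ge n\ge2$, then its counting width at size $n$ is
$O(\log^{d+1}S)$. It is defined on these structures by a counting sentence of
quantifier rank $O(\log^{d+2}S)$. In particular, every query in $\AC$ is definable
in $\Cpl$.
\end{cor}

This includes all queries definable in order-invariant first-order logic, with or
without further numerical predicates. Read in the other direction, the corollary
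says that a query of counting width $\Omega(n^\delta)$, with $\delta>0$, requires
depth-$d$ circuits of size $2^{\Omega(n^{\delta/(d+1)})}$.

\subsection{Symmetric circuits}

A general sentence of polylogarithmic rank may be very long. Our proof, however,
also gives an efficient simulation. A circuit that reads $\tau$-structures with
universe $V$ is \emph{symmetric} if every permutation of $V$, acting on the input
variables, extends to an automorphism of the circuit that fixes the output
\cite{AD}. A \emph{threshold circuit} may use Boolean gates and gates that test
whether at least a given number of their inputs are true.

\begin{thm}\label{thm:sym}
Fix $\tau$ and $d$. Given a $(\tau,n)$-circuit $C$ of depth $d$ and size at most
$S$, where $S\ge n\ge2$, one can construct in time $2^{O(\log^{d+2}S)}$ a symmetric
threshold circuit that accepts all $A$ with $p_C(A)\ge2/3$ and rejects all $A$ with
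$p_C(A)\le1/3$. In particular, every query in $\AC$ is decided by symmetric
threshold circuits of quasipolynomial size.
\end{thm}

\begin{proof}
Choose $k$ and $T$ as in Section~\ref{sec:op}, with $\epsilon=1/4$. By
\eqref{eq:approx}, it is enough to compute \eqref{eq:sum} and compare it with
$1/2$. Let $N:=S\cdot n^{2k+\alpha}=2^{O(\log^{d+2}S)}$. The computation consists of
$N^{O(1)}$ additions and multiplications of matrices of dimension at most $N$,
together with multiplications by fixed scalars.

The probabilities that occur in $G$ and in \eqref{eq:H} have a common denominator
at most $n^{2k+\alpha}$. The rational matrix $G^+$ can be computed in advance in
time $N^{O(1)}$. Each level of the recursion \eqref{eq:rec} increases bit lengths
by a factor of at most $N^{O(1)}$, and there are $d$ levels. So each intermediate
matrix can be written with a denominator that is independent of $A$, where the
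denominator and the numerators have $N^{O(1)}$ bits. We compute the numerators in
two's complement, with a fixed word length $N^{O(1)}$.

For each entry of an intermediate matrix, and for each summand of such an entry,
we use a separate copy of an ordinary circuit for integer arithmetic. The circuit
used may depend on the step, on the labels and on the equality type of the elements
of $V$ in the index, but on nothing else. Sums over labels or over the children of
a gate are taken in a fixed order.

The remaining sums range over tuples from $V$. They occur in \eqref{eq:H}, in
matrix products and in \eqref{eq:sum}. For each such sum and each bit position, we
use threshold gates to count the summands that have a one in this position. An
ordinary circuit then computes the sum from these counts.

A permutation of $V$ now permutes the copies according to their indices. It
preserves all wires, since the inputs of a threshold gate are unordered. So the
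circuit is symmetric, and it can be constructed in time $N^{O(1)}$.
\end{proof}

Polynomial size cannot be achieved here. Symmetric threshold circuits of polynomial
size decide only queries of bounded counting width \cite{AD}, and the query of
\cite[Theorem~4.1]{EG} is in $\AC$ and has unbounded counting width.

\section{Separation results}

We now show that the bounds above cannot be improved by much, and then turn to
word models.

\subsection{Polylogarithmically many variables are necessary}

\begin{thm}\label{thm:lower}\leavevmode
\begin{enumerate}
\item[(1)] For every $\ell\ge1$ there is a query definable in $\RFO$ whose counting
width is $\Omega(\log^\ell n)$ for infinitely many $n$.
\item[(2)] There is a vocabulary $\tau$ such that for every $d\ge3$ and infinitely
many $n$ there are a number $S\ge n$, a $(\tau,n)$-circuit $C$ of depth $d$ and size
at most $S$, and $n$-element structures $A\equiv^sB$ with $s=\Omega(\log^{d-2}S)$,
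$p_C(A)=0$ and $p_C(B)=1$.
\end{enumerate}
\end{thm}

We use the construction of Cai, F\"urer and Immerman \cite{CFI}, padded with a
power set as in \cite{EG}. The only new feature is that the constraints are indexed
by tuples.

Fix $\ell$. A \emph{parity system} consists of a linearly ordered set $M$ of
\emph{atoms}, a set of \emph{points} that an equivalence relation partitions into
\emph{pairs}, and an $(\ell+3)$-ary relation that assigns a set $D_{\vec u}$ of
triples of points to each $\vec u\in M^\ell$. Each $D_{\vec u}$ is either empty or a
\emph{constraint}. A constraint is a subset of the product of three distinct pairs
such that replacing any one entry of a triple by its partner changes membership. We
require that each pair occurs in the constraints of exactly two tuples $\vec u$. A
\emph{padded} system has in addition one element for each subset of $M$, together
with the membership relation. Unary relations distinguish the kinds of elements.

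A \emph{transversal} selects one point from each pair. It violates a constraint if
the selected triple does not belong to it. Changing the selection in one pair changes
the status of exactly two constraints. So the parity of the number of violated
constraints does not depend on the transversal, and we call the system \emph{even} or
\emph{odd} accordingly.

\begin{lem}\label{lem:cfi}
For every sufficiently large even $m$ there are an even system $A$ and an odd system
$B$, each with $m$ atoms, $m^\ell$ constraints and $3m^\ell$ points, such that
$A\equiv^sB$ for some $s=\Omega(m^\ell)$. The same holds for their padded versions.
\end{lem}

\begin{proof}
There is an $h>0$ such that for all large even $N$ there is a $3$-regular graph
$\Gamma$ on $N$ vertices in which at least $h|X|$ edges leave each set $X$ of at most
$N/2$ vertices \cite{Boll}. Take $N=m^\ell$, with vertex set $M^\ell$, and let $s$ be
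the largest integer less than $hN/2$. After deleting at most $s$ edges, $\Gamma$ still
has a component with more than $N/2$ vertices. Otherwise, summing the boundaries of
the components would give $2s\ge hN$. We call this the large component.

In both systems the pairs are $\{(e,0),(e,1)\}$, for the edges $e$ of $\Gamma$. In
$A$, the constraint at each vertex says that the bits on its three edges have even
sum. The system $B$ is the same, except that at one vertex $v_0$ the sum must be odd.
For an assignment $x$ of bits to the edges, let $f_x$ map $(e,i)$ to
$(e,i\oplus x(e))$ and fix all elements that are not points.

In the bijective game with $s$ pebble pairs, let $F$ be the set of edges that carry a
pebbled point. Duplicator maintains an assignment $x$ such that $f_x$ matches the
pebbles and $x$ violates exactly one constraint of $B$, at a vertex $v$ in the large
component of $\Gamma-F$. Initially $x=0$ and $v=v_0$. The map $f_x$ preserves all
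relations except the constraint at $v$, and some edge at $v$ is not in $F$. So the
pebbles define a partial isomorphism.

Lifting a pebble preserves the invariant. Duplicator then chooses, for each edge $e$,
a path in $\Gamma-F$ from $v$ to a vertex $v_e$ in the large component of
$\Gamma-F-e$. Let $x_e$ be obtained from $x$ by flipping the bits on this path. It
agrees with $x$ on $F$ and violates only the constraint at $v_e$. She plays the
bijection that acts as $f_{x_e}$ on the pair of $e$, for each $e$, and fixes everything
else. If Spoiler pebbles a point of $e$, she continues with $x_e$. Otherwise she
keeps $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For (1), consider the class of odd padded systems. The padded systems of
Lemma~\ref{lem:cfi} have $n=2^m+m+3m^\ell$ elements, which gives the bound on the
counting width.

The class of all padded systems is first-order definable. To axiomatise the power set,
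we require extensionality, an empty set and closure under adding an atom. In a padded
system, first-order logic can express that a definable subset of $M$ has odd size, by
quantifying over the set of every second one of its elements. A subset of $M^{j+1}$ has
odd size if and only if an odd number of its sections in $M^j$ do. By induction, the
parity of a definable subset of $M^\ell$ is expressible too. So we only need to define
a transversal.

A random binary relation assigns a random subset of $M$ to each point. There are at
most $\frac32m^\ell$ pairs, where $m=|M|$. With probability at least
$1-\frac32m^\ell2^{-m}$, the two points of every pair receive different subsets. In
this case we select the point with the lexicographically smaller subset, and otherwise
we reject. The success probability exceeds $2/3$ for all but finitely many padded
systems, and these can be described explicitly in the sentence.

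For (2), take the unpadded systems of Lemma~\ref{lem:cfi} with $\ell=1$, so that $n=4m$
and $s=\Omega(n)$. In a copy of $A$ or $B$, consider the transversal that selects the
smaller label from each pair. For $i\in[n]$, let $z_i=1$ if $i$ is an atom whose
constraint is violated. This happens if and only if $D_i$ contains a triple whose first
entry is the larger and whose other entries are the smaller members of their pairs.
Similarly, $z_i=0$ if and only if $i$ is not an atom or $D_i$ contains a triple of three
smaller members. So on these copies $z_i$ has both a DNF and a CNF of polynomial size.

The parity of $n$ bits has circuits of depth $d-1$ and size $2^{O(n^{1/(d-2)})}$ (see
\cite{Hastad}). Substituting the DNFs and CNFs and merging gates gives the required
circuit of depth $d$, with $S=2^{\Theta(n^{1/(d-2)})}$.
\end{proof}

\begin{rem}
With one parity gate at the output, the last circuit has polynomial size, although
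$s=\Omega(n)$. So Theorem~\ref{thm:main} does not extend to such circuits. Nor can the
counting quantifiers be removed from its hypothesis (a). Circuits of constant depth and
polynomial size distinguish a unary relation of density $1/3$ from one of density $2/3$
\cite{Ajtai,AB}, and first-order logic needs $\Omega(n)$ variables for this.
\end{rem}

\subsection{$\RFO$ is not contained in $\MSO$ on word models}

We represent a word by its linearly ordered set of positions, with one unary relation
for each letter. By the B\"uchi--Elgot--Trakhtenbrot theorem, $\MSO$ defines exactly the
regular languages on these structures.

\begin{thm}
There is a non-regular language that is definable in $\RFO$ on word models.
\end{thm}

\begin{proof}
Let $L$ consist of the words $\#w_0\#w_1\#\cdots\#w_{2^m-1}\#$, for $m\ge1$, where $w_i$
is the $m$-digit binary representation of $i$. Their lengths grow exponentially, so $L$
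is not regular.

We use one random relation $R$ of arity $7$. For a $5$-tuple $\vec z$, let $R_{\vec z}$
be the binary relation obtained by fixing the first five arguments. In a word of length
$n$, call $R$ \emph{rich} if every assignment of truth values to at most $4\log n$ pairs
of positions is realised by some $R_{\vec z}$. There are $n^{O(\log n)}$ such
assignments, and each is missed with probability at most $(1-n^{-4})^{n^5}\le e^{-n}$.
So $R$ is rich with probability tending to $1$.

Call two nonempty intervals $I,J$ \emph{matched} if some $R_{\vec z}\cap(I\times J)$ is a
bijection from $I$ to $J$. A subset of an interval that contains its first position cuts
the interval into pieces, one starting at each member. Call $I$ and $J$ \emph{linked} if
there are such subsets of the form
\[
X=\{x\in I\mid R_{\vec z}\,xx\},\qquad Y=\{y\in J\mid R_{\vec z'}\,yy\}
\]
and a bijection from $X$ to $Y$ of the form $R_{\vec z''}\cap(X\times Y)$ under which
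corresponding pieces are matched. This is a first-order property of the endpoints. Linked
intervals always have the same length. Conversely, if $R$ is rich, then intervals of the
same length at most $\log n$ are linked: cut both in the same way into at most
$\lceil\sqrt{\log n}\rceil$ pieces of at most this length.

Our sentence says that the word consists of nonempty binary blocks delimited by $\#$,
that the first block is all zeros, and that the last is all ones. For any two consecutive
blocks, it relates a position $x$ of the first to a position $y$ of the second if the
prefixes of the blocks ending in $x$ and $y$ are linked. It requires this relation to be
a bijection between the blocks, under which the second block is the binary successor of
the first, without overflow.

Whatever $R$ is, such a bijection pairs positions with equal offsets, so the sentence
holds only in words of $L$. It holds in every word of $L$ if $R$ is rich, because
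$m\le\log n$. The finitely many words of $L$ for which the probability is too small can
be added as disjuncts.
\end{proof}

\section{Summary and Open Problems}

Whatever a first-order sentence can define with the help of random relations, an
arbitrary order or arbitrary numerical predicates, used in an isomorphism-invariant way,
can be defined by counting sentences of polylogarithmic rank. The bijective game is
therefore a sound method for proving lower bounds against $\BPFO$ and against unrestricted
circuits of constant depth. The separation of $\BPFO$ from $\Cinf$ in \cite{EG} can be
strengthened to any fixed power of $\log n$ variables, and no further.

Three questions about our bounds remain. The optimal exponent in Theorem~\ref{thm:main},
for constant $\epsilon$, lies between $d-2$ and $d+1$. The symmetric circuits of
Theorem~\ref{thm:sym} use repeated squaring, and we do not know whether they can be given
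constant depth. Counting is necessary in Theorem~\ref{thm:main}, but we do not know
whether it is necessary in Corollary~\ref{cor:width}, where the circuit is invariant on
all inputs. Is every query in $\AC$ definable by first-order sentences of polylogarithmic
quantifier rank?

Our method removes the use of randomness for breaking symmetry, and it gives no information
when an order is built in. In particular, the question from \cite{EG} of whether
$\BPFO[+,\times]$ equals $\FO[+,\times]$ is not settled here.

\end{document}
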